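\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Robust Mechanisms in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer sells several goods to many buyers with interdependent values. Each buyer observes at least a baseline signal, and values and baseline signals are conditionally i.i.d. The designer does not know what else the buyers know or which equilibrium they play. We characterize the optimal guarantee of profit or surplus as the market grows. It is the lowest expected value of a single-buyer screening problem among all distributions of demand consistent with rational expectations. One sequence of finite mechanisms attains it for every prior and every baseline signal, without using either. With unit demand we obtain closed forms in terms of the expected inverse demand curve. With a single object and privately known tastes, the designer can guarantee the full surplus in the limit.
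\end{abstract}

\section{Introduction}

How should goods be sold when the seller does not know what the buyers know? Du (2018) evaluates a mechanism by its lowest revenue across information structures and equilibria. He finds the optimal guarantee for one buyer, and for many buyers with a pure common value. The working paper version ends by pointing to buyers whose values have both common and private components.

Two restrictions have remained in the work that followed. First, explicit solutions require special values, above all a pure common value.\footnote{See Bergemann, Brooks and Morris (2016) and Brooks and Du (2021). Deb and Roesler (2024) treat one buyer with several goods.} Second, the general theory of Brooks and Du (2024), which characterizes the optimal guarantee in multi-good auctions by linear programs, puts no lower bound on information. In the worst case the buyers may be ignorant even of their own tastes.

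We remove both restrictions for large markets. Buyers have arbitrary bounded values for finitely many bundles. Each observes a baseline signal, which may be uninformative, may reveal a private taste or all of her values, or may be a noisy signal of a common state. Values and baseline signals are i.i.d.\ conditional on the state. Buyers may have any additional information, correlated in any way. The designer faces costs and supply constraints and maximizes profit, total surplus, or a weighted average.

Call the distribution $\nu$ of the buyers' expected values the \emph{demand}. Let $\Val(\nu)$ be the value of the classical problem of screening one buyer drawn from $\nu$, with the supply constraint imposed on average. Say that a random demand satisfies \emph{rational expectations} if it is generated by buyers who form their expected values knowing the demand itself and at least their baseline signals. We prove that the optimal guarantee per buyer converges to
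\begin{equation}\label{eq.intro}
\min_{\text{rational expectations}}\ \E[\Val(\nu)].
\end{equation}
No mechanism guarantees more at any market size.

The guarantee is attained by the \emph{batch mechanism}. Buyers are served in many small batches in random order. Each batch reports its expected values, and the reports are published. The next batch is offered, essentially, the menu that is optimal against the demand just reported. The mechanism uses neither the prior nor the baseline signal, as Wilson (1987) would ask. In particular, a designer who knows the baseline information structure exactly, but cannot rule out that buyers know more, can in the limit guarantee no more than a designer who knows nothing about it.

With unit demand we compute \eqref{eq.intro}. Let $\bar P(u)$ be the expected price at which a fraction $u$ of fully informed buyers would buy. With no baseline signal and ample supply, the optimal revenue guarantee per buyer is
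\begin{equation}\label{eq.formula}
\sup_{0<q<1}\ \frac{\int_q^1\bar P(u)\,du}{\log(1/q)}.
\end{equation}
For independent values this is the bound of Roesler and Szentes (2017), and for a pure common value it is the full surplus. Du's two answers are thus the two ends of one formula. If buyers know their tastes, the guarantee rises to $\sup_u u\bar P(u)$, the ordinary monopoly revenue on the curve $\bar P$. We also give a condition under which the mechanism aggregates information in every equilibrium, and we find the limiting guarantee for a single object.

The closest work on large markets is Brooks, Du and Zhang (2025). They identify pricing rules under which the expected price converges to the expected common value, bound welfare from below, and extend these results to an idiosyncratic component of value. We instead find the optimum over all mechanisms, for general values and baseline signals. Our upper bound uses signals that are independent given public information. This idea appears in Brooks and Du (2024) and, for private values, in Yamashita (2018), who studies a common-prior version of the question of Chung and Ely (2007). Pricing against other buyers' reports goes back to Segal (2003) and Baliga and Vohra (2003). Matsushima (2008), Kojima and Yamashita (2017) and Hashimoto (2018) design large markets with interdependent values, and Matsushima's mechanism is detail free and uses random groups. Those papers impose structure on all of the buyers' information.\footnote{So do the auction models of Pesendorfer and Swinkels (2000) and Reny and Perry (2006).} Here the additional information is unrestricted, and it need not be fully revealed.

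The proof does not use linear programming duality over Bayes correlated equilibria. The difficulty is that publishing reports changes the buyers' expected values, and hence the demand that the designer is trying to learn. But each buyer's expected value is a bounded martingale, so it moves little in most rounds.\footnote{Aaronson (2005) uses the same bound on martingale increments to study the speed of agreement.} In such a round the buyers already know, approximately, the demand that they are about to generate. This is the rational expectations condition. Conversely, if the demand is public, the buyers can play any mechanism as a game of independent private values, and the designer gets at most $\Val(\nu)$.

\section{Model}

\subsubsection*{Information}

There are $N$ buyers and $d$ bundles. Buyer $i$ has a vector of values $v_i\in W=[0,1]^d$ and observes a \emph{baseline signal} $\tau_i$ in a compact metric space $T$. The \emph{state} is a distribution $F\in\Delta(T\times W)$, drawn from a \emph{prior} $\pi$. Given $F$, the pairs $(\tau_i,v_i)$ are independent draws from $F$. By de Finetti's theorem, this covers every infinitely exchangeable population. We write $F_W$ for the marginal of $F$ on $W$. All spaces of distributions have the weak topology, and $|\cdot|$ is the Euclidean norm.

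If $T$ is a single point, there is no lower bound on information. If $\tau_i=v_i$, values are private. If every $F_W$ is a point mass, values are common.

An \emph{information structure} gives each buyer a signal $s_i$ in a standard Borel space, such that $\tau_i$ is a function of $s_i$. The joint distribution of the signals with $F$ and $(\tau_j,v_j)_j$ is otherwise arbitrary.

\subsubsection*{Mechanism}

An allocation to a buyer is a vector $z\in Z=\{z\in\R^d_+:\sum_x z_x\le1\}$ of probabilities or shares of the bundles. Her utility from allocation $z$ and payment $t$ is $v_i\cdot z-t$. The allocation costs the designer $c\cdot z$, where $c\in[0,1]^d$. It uses amounts $Az$ of $L$ resources, where $A$ is an $L\times d$ matrix with entries in $[0,1]$. The supply is $\kappa N$, where $\kappa\in(0,1]^L$.

A mechanism $\M$ consists of finite message sets $M_i$ and maps $z_i:M\to Z$ and $t_i:M\to\R$, where $M=\prod_iM_i$, such that $\sum_iAz_i(m)\le\kappa N$ for every $m$.\footnote{With identical units, unit demand and an integer supply, such an allocation is a lottery over feasible deterministic allocations. With general indivisible bundles it is a lottery over deterministic allocations that exceed each supply by at most $L$, by the Shapley--Folkman lemma.} Each buyer has an opt-out message that gives her $(0,0)$ whatever the others do. A finite mechanism with several stages is represented by its normal form.

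\subsubsection*{Equilibrium}

A strategy is a measurable map from $s_i$ to $\Delta(M_i)$. An equilibrium is a Bayes Nash equilibrium: almost surely, each buyer's message maximizes her expected utility given $s_i$ and the others' strategies. The resulting outcomes are the Bayes correlated equilibria of Bergemann and Morris (2016) for the baseline information $(\tau_i)_i$.

\subsubsection*{Designer's problem}

Fix a weight $\alpha\in[0,1]$ on the buyers' utility. The designer's payoff per buyer is
\[
\frac1N\sum_i\big[(1-\alpha)t_i+(\alpha v_i-c)\cdot z_i\big].
\]
This is profit when $\alpha=0$ and total surplus when $\alpha=1$.

\begin{definition}
The \emph{guarantee} $G(\M,\pi)$ is the infimum of the designer's expected payoff per buyer over all information structures and all equilibria of $\M$.
\end{definition}

The designer wants to maximize $G(\M,\pi)$ over $\M$.

\section{Main Results}

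We begin with the single-buyer problem. A \emph{rule} is a Borel map $f=(z,t):W\to Z\times\R$ with $t(0)=0$ and
\[
w\cdot z(w)-t(w)\ \ge\ w\cdot z(y)-t(y),\qquad w,y\in W.
\]
These conditions imply $0\le t(w)\le w\cdot z(w)$. The designer's payoff from type $w$ is
\[
\phi_f(w)=(1-\alpha)t(w)+(\alpha w-c)\cdot z(w)\in[-1,1].
\]
For $\nu\in\Delta(W)$, let
\begin{equation}\label{eq.val}
\Val(\nu)=\sup\Big\{\int\phi_f\,d\nu\ :\ f\text{ is a rule and }\int Az\,d\nu\le\kappa\Big\}.
\end{equation}

\begin{definition}
A joint distribution $Q$ of $(F,\nu,\tau,v,w)$, with $\nu\in\Delta(W)$, $w\in W$ and $F\sim\pi$, satisfies \emph{rational expectations} if:
\begin{itemize}
\item[(R1)] given $(F,\nu)$, the pair $(\tau,v)$ has distribution $F$;
\item[(R2)] given $(F,\nu)$, the vector $w$ has distribution $\nu$;
\item[(R3)] $\E[v\mid\nu,\tau,w]=w$.
\end{itemize}
Let $\Q(\pi)$ be the set of such distributions, and let
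\[
V(\pi)=\min_{Q\in\Q(\pi)}\E_Q[\Val(\nu)].
\]
\end{definition}

Here $(\tau,v,w)$ describes a typical buyer. Condition (R1) says that the population agrees with the state. Condition (R2) says that $\nu$ is the realized distribution of $w$. Condition (R3) says that $w$ is the expected value of a buyer who sees $\nu$ and knows at least $\tau$. The demand thus plays the role of the price in Radner (1979). The set $\Q(\pi)$ contains full information, namely $w=v$ and $\nu=F_W$. We show below that the minimum is attained.

We now define the batch mechanism $\M_N$ for $N\ge4$. Set
\[
R=\lfloor\sqrt N\rfloor,\qquad n=\lfloor N/R\rfloor,\qquad \eta=N^{-1/2},\qquad\Lambda=\log N,\qquad\rho=\min_l\kappa_l .
\]
Let $\Val_\Lambda(\nu)$ be the value of \eqref{eq.val} under the extra constraint $\|z(w)-z(y)\|_1\le\Lambda|w-y|$. Incentive compatibility gives $|t(w)-t(y)|\le\|z(w)-z(y)\|_1$. Hence the value is attained, by the Arzel\`a--Ascoli theorem, and for such a rule $\phi_f$ is $2\Lambda$-Lipschitz. Let
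\[
f^0(y)=\Big(\frac yd,\ \frac{|y|^2}{2d}\Big)
\]
be the quadratic rule. Under $f^0$, type $w$ loses exactly $|w-y|^2/(2d)$ by reporting $y$.

\begin{enumerate}
\item Draw disjoint batches $B_1,\dots,B_R$ of $n$ buyers uniformly at random. The remaining buyers get $(0,0)$.
\item In round $r$, the buyers in $B_r$ observe the history $H_{r-1}$, which lists the members and reports of the earlier batches. Each reports a point $y_i\in\{0,1/N,\dots,1\}^d$. Let $\nu_r$ be the empirical distribution of these reports.
\item For $r\ge2$, let $f_r=(z^r,t^r)$ attain $\Val_\Lambda(\nu_{r-1})$. Round 1 is closed. Round $r\ge2$ is open if the sum of $Az^{r'}(y_i)$, over earlier open rounds $r'$ and buyers $i\in B_{r'}$, is at most $\kappa_lN-n$ in every coordinate $l$. Let $\chi_r$ be $1$ if round $r$ is open and $0$ otherwise.
\item A buyer in $B_r$ who reports $0$ gets $(0,0)$. If she reports $y\ne0$, her allocation and payment are
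\begin{equation}\label{eq.mech}
(1-\eta)\,\chi_r\,f_r(y)+\eta\rho\,f^0(y).
\end{equation}
\end{enumerate}
The two terms of \eqref{eq.mech} use at most $(1-\eta)\kappa N$ and $\eta\kappa N$ in total, so the mechanism is feasible. In the normal form, a message assigns a report to each history, and outcomes are averaged over the draw of the batches. Always reporting $0$ is the opt-out message.

A buyer's outcome depends only on her own report and on earlier batches. Choosing best responses in order of the length of the history therefore gives an equilibrium under every information structure.

\begin{theorem}\label{thm.main}
For every $N$, every mechanism $\M$ and every prior $\pi$, we have $G(\M,\pi)\le V(\pi)$. For every prior $\pi$,
\[
\lim_{N\to\infty}G(\M_N,\pi)=V(\pi).
\]
More generally, $\inf_{\pi\in\mathcal P}G(\M_N,\pi)\to\inf_{\pi\in\mathcal P}V(\pi)$ for every nonempty closed set $\mathcal P$ of priors.
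\end{theorem}

In words, the batch mechanism asymptotically solves the designer's problem for all priors and baseline signals at once. It remains optimal if the designer knows only that the prior lies in some closed set, such as the set of priors with a given marginal distribution of values.

Our second result computes $V$ for revenue maximization with \emph{unit demand}: $d=L=A=1$ and $c=\alpha=0$. For $\nu\in\Delta([0,1])$ and $u\in(0,1)$, let $P_\nu(u)=\max\{p:\nu([p,1])\ge u\}$ be the inverse demand curve. Write $P_F$ for the curve of $F_W$, and let $\bar P(u)=\E[P_F(u)]$. The revenue of a monopolist with curve $P$ and capacity $\kappa$ is
\begin{equation}\label{eq.rev}
\Rev(P)=\sup\Big\{\sum_ja_ju_jP(u_j)\ :\ a_j\ge0,\ \sum_ja_j\le1,\ \sum_ja_ju_j\le\kappa\Big\},
\end{equation}
where the sums are finite. The function $\ell(q)=(1-q)/\log(1/q)$ is an increasing bijection of $(0,1)$. Define the \emph{robust inverse demand curve} $P^\circ$ by
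\[
P^\circ(\ell(q))=\frac1{1-q}\int_q^1P(u)\,du .
\]
We say that \emph{buyers know their tastes} if, in every state, $\tau$ is uniform on $[0,1]$ and $v=P_F(\tau)$ almost surely. After relabeling, this covers every model in which a buyer's value depends on a common state and is monotone in an independent, atomless, privately observed taste.

\begin{theorem}\label{thm.unit}
Consider revenue maximization with unit demand.
\begin{itemize}
\item[(a)] With no baseline signal, $V(\pi)=\Rev(\bar P^\circ)$. When $\kappa=1$ this equals \eqref{eq.formula}.
\item[(b)] If buyers know their tastes, $V(\pi)=\Rev(\bar P)$.
\item[(c)] If buyers know their values, $V(\pi)=\E[\Rev(P_F)]$.
\end{itemize}
\end{theorem}

In cases (a) and (b), the correlation among values matters only through the single curve $\bar P$. In case (c), the designer gets the revenue of a monopolist who knows the state. She cannot guarantee the surplus extraction of Cr\'emer and McLean (1988), because the state might be public. Table \ref{tab} illustrates the three cases.

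\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|cc|}
\hline
&\multicolumn{3}{c|}{Revenue per buyer, $\kappa=1$}&\multicolumn{2}{c|}{Revenue from one object}\\
$\beta$&No baseline&Taste known&Value known&No baseline&Taste known\\
\hline
0&0.204&0.250&0.250&0.500&1.000\\
1/4&0.229&0.255&0.257&0.500&0.875\\
1/2&0.274&0.281&0.292&0.500&0.750\\
3/4&0.375&0.375&0.382&0.500&0.625\\
1&0.500&0.500&0.500&0.500&0.500\\
\hline
\end{tabular}
\caption{\label{tab}Limits of the optimal guarantee when $v_i=\beta\theta+(1-\beta)\xi_i$. The common component $\theta$ and the tastes $\xi_i$ are independent and uniform on $[0,1]$. The last two columns use Theorem \ref{thm.single}.}
\end{table}

Our third result returns to general bundles and objectives. It gives a condition under which no additional information can prevent aggregation.

\begin{theorem}\label{thm.agg}
Suppose that $v=g(F)+h(\tau)$ almost surely, for bounded Borel maps $g$ and $h$ into $\R^d$. Let $\bar h(F)=\int h\,dF$. Suppose that, on a set of states of probability one,
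\[
\big(g(F)-g(F')\big)\cdot\big(\bar h(F)-\bar h(F')\big)>0\qquad\text{whenever }g(F)\ne g(F').
\]
Then $V(\pi)=\E[\Val(F_W)]$. Moreover, along any sequence of information structures and equilibria of $\M_N$, the expected distance between the report and the true value of a randomly chosen batch member tends to zero.
\end{theorem}

With one good, the condition says that the average private component is higher when the common component is higher. No affiliation or likelihood ratio condition is needed. When $\alpha=1$, the conclusion is that the batch mechanism guarantees the first-best surplus in the limit.

\section{Rational Expectations Approach to Robust Mechanisms}

We first restate (R1)--(R3) in a form that passes to limits. They hold if and only if
\begin{align}
\E_Q\Big[\psi(F,\nu)\Big(\gamma(\tau,v)-\int\gamma\,dF\Big)\Big]&=0,\label{m1}\\
\E_Q\Big[\psi(F,\nu)\Big(\gamma(w)-\int\gamma\,d\nu\Big)\Big]&=0,\label{m2}\\
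\E_Q\big[\psi(\nu,\tau,w)\,(v-w)\big]&=0\label{m3}
\end{align}
for all continuous $\psi$ and Lipschitz $\gamma$. The integrands are continuous functions on a compact metric space, so $\Q(\pi)$ is compact. The following lemma, proved in the Appendix, then shows that the minimum defining $V(\pi)$ is attained.

\begin{lemma}\label{lem.lsc}
$\Val$ is lower semicontinuous. If $\nu_k\to\nu$ and $\Lambda_k\to\infty$, then $\liminf_k\Val_{\Lambda_k}(\nu_k)\ge\Val(\nu)$.
\end{lemma}

\subsection{An Upper Bound}

\begin{proposition}\label{prop.upper}
For every $N$, every mechanism $\M$ and every $Q\in\Q(\pi)$, we have $G(\M,\pi)\le\E_Q[\Val(\nu)]$.
\end{proposition}

\begin{proof}
Let $\Gamma(\nu)$ be the game induced by $\M$ when the buyers have independent private values $w_i\sim\nu$. A distributional strategy is an element of $\Delta(W\times M_i)$ with marginal $\nu$. Since actions are finite, types are independent and payoffs are continuous, $\Gamma(\nu)$ has an equilibrium in distributional strategies (Milgrom and Weber, 1985).

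A profile is an equilibrium if and only if each buyer's expected gain from switching to a best response is zero. This gain is continuous in the profile. The equilibrium correspondence therefore has a closed graph in a compact metric space, and so has a Borel selection (Kuratowski and Ryll-Nardzewski, 1965). Disintegrating the selection gives strategies $\sigma_i(\cdot\mid\nu,w_i)$ that are jointly measurable in $(\nu,w_i)$.

The designer's payoff in this equilibrium of $\Gamma(\nu)$ is at most $\Val(\nu)$. To see this, assign to each type $w$ of buyer $i$ her interim allocation and payment, using a best response on the null set where $\sigma_i$ is not optimal. Average these maps over $i$. The result is incentive compatible and satisfies $\int Az\,d\nu\le\kappa$. It has $t(0)\le0$, because buyers can opt out. Adding $-t(0)$ to every payment gives a rule and weakly raises the designer's payoff.

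Now construct an information structure. Draw $(F,\nu)$ from $Q$. Then draw the triples $(\tau_i,v_i,w_i)$ independently from $Q(\cdot\mid F,\nu)$, and let $s_i=(\nu,\tau_i,w_i)$. By (R1), this is consistent with the prior.

Let buyer $i$ play $\sigma_i(\cdot\mid\nu,w_i)$. By (R2), given $\nu$ the others' $w_j$ are i.i.d.\ with distribution $\nu$ and independent of $(F,\tau_i,v_i,w_i)$. By (R3), $\E[v_i\mid s_i]=w_i$. So every message gives buyer $i$ the same expected utility as it gives type $w_i$ in $\Gamma(\nu)$, and the strategies form an equilibrium. The same two facts give $\E[v_i\cdot z_i\mid\nu]=\E[w_i\cdot z_i\mid\nu]$. The designer's expected payoff given $\nu$ is thus her payoff in $\Gamma(\nu)$.
\end{proof}

\subsection{A Lower Bound}

Fix a prior, an information structure and an equilibrium of $\M_N$. We add each buyer's realized message to her signal, so that strategies are pure. This preserves the equilibrium. Define
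\[
w_i^r=\E[v_i\mid s_i,H_{r-1}],\qquad r=1,\dots,R,
\]
for every buyer $i$, whether or not she has been served. For each $i$ this is a martingale in $r$ with values in $W$.

We use one fact repeatedly. Given $H_{r-1}$, the state, and all signals and values, $B_r$ is a uniformly random $n$-subset of the buyers not yet served. In particular, learning that $i\in B_r$ does not change buyer $i$'s expected value $w_i^r$.

Throughout this subsection, $C$ denotes constants that depend only on $d$. Let $\dist$ be the 1-Wasserstein distance on $\Delta(W)$, and let $D_r=\dist(\nu_r,\nu_{r-1})$.

\begin{lemma}\label{lem.truth}
Almost surely, every $i\in B_r$ has $|y_i-w_i^r|\le\zeta$, where $\zeta=\sqrt{3d/\rho}\;N^{-1/4}$.
\end{lemma}

\begin{proof}
Buyer $i$'s plan at a history affects her outcome only when she is served at that history. It does not affect the probability of that event. So, almost surely, $y_i$ is an optimal report in round $r$ for a buyer with value $w=w_i^r$.

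Replacing $f_r(0)$ by $(0,0)$ preserves incentive compatibility, since every type gets nonnegative utility and type $0$ gets zero. Let $\bar y$ be a grid point with $\|w-\bar y\|_\infty\le1/(2N)$. In the first term of \eqref{eq.mech}, type $\bar y$ does not gain from reporting $y_i$. Type $w$ therefore gains at most $2\|w-\bar y\|_\infty\le1/N$ from reporting $y_i$ instead of $\bar y$. Optimality of $y_i$ requires
\[
\frac{\eta\rho}{2d}\big(|w-y_i|^2-|w-\bar y|^2\big)\le\frac1N .
\]
Hence $|w-y_i|^2\le d/(4N^2)+2d/(\rho\sqrt N)\le\zeta^2$.
\end{proof}

The next lemma is the main step. It says that consecutive batches report nearly the same demand on average, whatever the information structure.

\begin{lemma}\label{lem.stable}
$\displaystyle\frac1{R-1}\sum_{r=2}^R\E[D_r]\le C\rho^{-1/2}N^{-1/(2d+4)}$.
\end{lemma}

\begin{proof}
For a set $B$ of buyers, let $e^r(B)$ be the empirical distribution of $(w_i^r)_{i\in B}$. By Lemma \ref{lem.truth},
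\begin{equation}\label{eq.split}
D_r\le2\zeta+\dist\big(e^{r-1}(B_{r-1}),e^{r-1}(B_r)\big)+\frac1n\sum_{i\in B_r}|w_i^r-w_i^{r-1}| .
\end{equation}

The middle term is a sampling error. Condition on all signals and on $H_{r-2}$. This fixes every $w_i^{r-1}$, and each of $B_{r-1}$ and $B_r$ is a uniformly random $n$-subset of the same pool of buyers. Divide $W$ into $k^d$ equal cubes, with $k=\lceil n^{1/(d+2)}\rceil$. A cube that holds a fraction $p$ of the pool has a sample frequency with mean $p$ and variance at most $p/n$. The expected distance between a sample and the pool is thus at most $\sqrt d\,(1/k+\sqrt{k^d/n})\le Cn^{-1/(d+2)}$. Since $n\ge\sqrt N/2$, the middle term has expectation at most $CN^{-1/(2d+4)}$.

For the last term, let $a_r=\frac1N\sum_i\E|w_i^r-w_i^{r-1}|^2$. Martingale increments are orthogonal, so $\sum_ra_r\le d$. Given all signals and $H_{r-1}$, the increments are fixed, and $B_r$ is drawn from at least $n(R-r+1)$ buyers. Using $N\le2nR$,
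\[
\E\Big[\frac1n\sum_{i\in B_r}|w_i^r-w_i^{r-1}|^2\Big]\le\frac{Na_r}{n(R-r+1)}\le\frac{2Ra_r}{R-r+1}.
\]
By the Cauchy--Schwarz inequality, the expectations of the last term of \eqref{eq.split} sum over $r$ to at most
\[
\sum_{r=2}^R\sqrt{\frac{2Ra_r}{R-r+1}}\le\sqrt{2Rd(1+\log R)} .
\]
After division by $R-1$, this is at most $CN^{-1/6}\le CN^{-1/(2d+4)}$.
\end{proof}

Choose $r$ uniformly from $\{2,\dots,R\}$ and then $i$ uniformly from $B_r$. Let $Q_N$ be the distribution of
\[
(F,\ \nu_{r-1},\ \tau_i,\ v_i,\ w_i^r),
\]
and let $\epsilon_N=\rho^{-2}N^{-1/(2d+4)}\log N$.

\begin{proposition}\label{prop.lower}
The designer's expected payoff per buyer is at least $\E_{Q_N}[\Val_\Lambda(\nu)]-C\epsilon_N$. Moreover, consider any sequence of priors $\pi_N\to\pi$, information structures and equilibria along which $\epsilon_N\to0$. Every limit point of $(Q_N)$ belongs to $\Q(\pi)$.
\end{proposition}

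\begin{proof}
We first bound the number of closed rounds. In a round $r\ge2$, each coordinate of $Az^r$ is $\Lambda$-Lipschitz and $\int Az^r\,d\nu_{r-1}\le\kappa$. So $\int(Az^r)_l\,d\nu_r\le\kappa_l+\Lambda D_r$. Suppose $r^*\ge2$ is the first closed round after round 1. All later rounds are then closed, and for some $l$,
\[
\kappa_lnR-n\le\kappa_lN-n<n\sum_{r=2}^{r^*-1}(\kappa_l+\Lambda D_r).
\]
The number of closed rounds is $R-r^*+2$, so
\begin{equation}\label{eq.closed}
\sum_{r=1}^R(1-\chi_r)\le\frac1\rho\Big(1+\Lambda\sum_{r=2}^RD_r\Big).
\end{equation}
This also holds if only round 1 is closed.

Now consider the designer's payoff from a buyer $i\in B_r$. The buyer's outcome is determined by $(s_i,H_{r-1})$, so replacing $v_i$ by $w_i^r$ does not change the expected payoff. Replacing $w_i^r$ by $y_i$ changes it by at most $\zeta$. After these replacements, the payoff is at least $\chi_r\phi_{f_r}(y_i)-2\eta$. This includes the case $y_i=0$, because $\phi_f(0)\le0$ for every rule. For $r\ge2$,
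\[
\chi_r\int\phi_{f_r}\,d\nu_r\ \ge\ \Val_\Lambda(\nu_{r-1})-2\Lambda D_r-(1-\chi_r).
\]
Multiply by $n/N$ and sum over $r\ge2$. We have $0\le\Val_\Lambda\le1$ and $1-CN^{-1/2}\le n(R-1)/N\le1$. Lemma \ref{lem.stable} and \eqref{eq.closed} then give the first claim.

For the second claim, we evaluate \eqref{m1}--\eqref{m3} under $Q_N$.

The batch $B_r$ is independent of the state, the baseline signals and the values. Given $F$, its pairs $(\tau_i,v_i)$ are therefore $n$ independent draws from $F$. So the left side of \eqref{m1} is at most $\|\psi\|_\infty\|\gamma\|_\infty/\sqrt n$ in absolute value.

The average of $\gamma(w_i^r)$ over $B_r$ differs from $\int\gamma\,d\nu_{r-1}$ by at most $\operatorname{Lip}(\gamma)(\zeta+D_r)$. So the left side of \eqref{m2} tends to zero by Lemma \ref{lem.stable}.

Finally, $(\nu_{r-1},\tau_i,w_i^r)$ is a function of $(s_i,H_{r-1})$, and $\E[v_i\mid s_i,H_{r-1},i\in B_r]=w_i^r$. So \eqref{m3} holds exactly.

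All three conditions hold at any limit point, and its marginal on $F$ is $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

The upper bound is Proposition \ref{prop.upper}. For the lower bound, we show that
\begin{equation}\label{eq.liminf}
\liminf_NG(\M_N,\pi_N)\ge V(\pi)\qquad\text{whenever }\pi_N\to\pi .
\end{equation}
Choose information structures and equilibria whose payoffs are within $1/N$ of $G(\M_N,\pi_N)$. Pass to a subsequence along which the lower limit is attained and $Q_N$ converges to some $Q$. Since $\kappa$ is fixed, $\epsilon_N\to0$, and Proposition \ref{prop.lower} gives $Q\in\Q(\pi)$. By Skorokhod's representation theorem, Lemma \ref{lem.lsc} and Fatou's lemma,
\[
\liminf_N\E_{Q_N}[\Val_{\log N}(\nu)]\ge\E_Q[\Val(\nu)]\ge V(\pi).
\]
The payoff bound in Proposition \ref{prop.lower} now gives \eqref{eq.liminf}.

A closed set $\mathcal P$ of priors is compact. Choose $\pi_N\in\mathcal P$ within $1/N$ of minimizing $G(\M_N,\cdot)$, and apply \eqref{eq.liminf} along convergent subsequences. This proves the last claim. \qed

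\subsection{Proof of Theorem \ref{thm.unit}}

With unit demand, every rule is a mixture of posted prices, so $\Val(\nu)=\Rev(P_\nu)$ (Myerson, 1981; Bulow and Roberts, 1989). We use three properties of $\Rev$.

First, $\Rev$ is a supremum of linear functionals with nonnegative coefficients. It is therefore monotone, and $\E[\Rev(P)]\ge\Rev(\E[P])$ for a random curve $P$.

Second, for bounded $P\ge0$,
\begin{equation}\label{eq.dual}
\Rev(P)=\min\{\lambda\kappa+b\ :\ \lambda,b\ge0,\ \ P(u)\le\lambda+b/u\text{ for all }u\in(0,1)\}.
\end{equation}
Any such pair clearly bounds \eqref{eq.rev}. Conversely, \eqref{eq.rev} is a concave nondecreasing function of the capacity. It vanishes at capacity $0$ and is at least $uP(u)$ at capacity $u$. A supporting line at $\kappa$ gives a pair that attains the bound.

Third, the average of $1/u$ over $[q,1]$ is $1/\ell(q)$. So $P^\circ(u)\le\lambda+b/u$ for all $u$ if and only if
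\begin{equation}\label{eq.tailbound}
\int_q^1P(u)\,du\le\int_q^1\Big(\lambda+\frac bu\Big)du\qquad\text{for all }q\in(0,1).
\end{equation}
With \eqref{eq.dual}, this implies $\Rev(P)\ge\Rev(P^\circ)$.

Now fix $Q\in\Q(\pi)$, and let $\bar P_\nu(u)=\E_Q[P_F(u)\mid\nu]$. We claim that, almost surely,
\begin{equation}\label{eq.tail}
\int_q^1P_\nu(u)\,du\ge\int_q^1\bar P_\nu(u)\,du\quad\text{for all }q,\quad\text{with equality at }q=0.
\end{equation}
Let $E$ be the event that $w$ lies in the lowest fraction $1-q$ of $\nu$, with ties broken by independent randomization. By (R2), $E$ has probability $1-q$ given $(F,\nu)$. By (R1), it follows that $\E[v1_E\mid F,\nu]\ge\int_q^1P_F(u)\,du$, with equality at $q=0$. By (R3), $\E[v1_E\mid\nu]=\E[w1_E\mid\nu]=\int_q^1P_\nu(u)\,du$. This proves \eqref{eq.tail} for each $q$, and continuity gives it for all $q$ at once.

\emph{Part (a).} Inequality \eqref{eq.tail} gives $\E_Q[P_\nu^\circ]\ge\bar P^\circ$. Hence
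\[
\E_Q[\Val(\nu)]\ge\E_Q[\Rev(P_\nu^\circ)]\ge\Rev(\bar P^\circ).
\]

For the reverse inequality we adapt the truncated Pareto distribution of Roesler and Szentes (2017). Take any $\lambda\ge0$ and $b>0$ that satisfy \eqref{eq.tailbound} for $\bar P$. Let $P^*(u)=\min\{\bar p,\lambda+b/u\}$, where the cap $\bar p\ge0$ is chosen so that $\int_0^1P^*=\int_0^1\bar P$.

We claim that $\int_q^1P^*\ge\int_q^1\bar P$ for all $q$. The cap binds on an interval $(0,\bar q]$. For $q\ge\bar q$ the claim is \eqref{eq.tailbound}. On $[0,\bar q]$ the left side is affine, the right side is convex, and the inequality holds at both ends.

Thus, for uniform $U$, the variable $P^*(U)$ is smaller than $\bar P(U)$ in the convex order. By Strassen (1965), there is a pair $(w,U)$ such that $U$ is uniform, $w$ has inverse demand curve $P^*$, and $\E[\bar P(U)\mid w]=w$. Draw $F$ independently of this pair. Let $v=P_F(U)$, and let $\nu$ be the distribution of $w$. Conditions (R1)--(R3) hold, and $\Val(\nu)\le\lambda\kappa+b$ by \eqref{eq.dual}. Taking the infimum over $(\lambda,b)$ gives $V(\pi)\le\Rev(\bar P^\circ)$.

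When $\kappa=1$, we have $\Rev(\bar P^\circ)=\sup_q\ell(q)\bar P^\circ(\ell(q))$, which is \eqref{eq.formula}.

\emph{Part (b).} By (R1), $\tau$ is uniform and independent of $(F,\nu)$. Hence
\[
\E[w\mid\nu,\tau]=\E[v\mid\nu,\tau]=\bar P_\nu(\tau).
\]
By \eqref{eq.tail}, given $\nu$ the variable $w$ is smaller than $\bar P_\nu(\tau)$ in the convex order. Therefore
\[
\E\big[(w-\bar P_\nu(\tau))^2\big]=\E[w^2]-\E[\bar P_\nu(\tau)^2]\le0 .
\]
So $w=\bar P_\nu(\tau)$, and $P_\nu=\bar P_\nu$. It follows that
\begin{equation}\label{eq.taste}
\E_Q[P_\nu]=\bar P\qquad\text{for every }Q\in\Q(\pi),
\end{equation}
and hence $\E_Q[\Val(\nu)]\ge\Rev(\bar P)$. Equality holds when $w=\bar P(\tau)$ and $\nu$ is the distribution of $w$.

\emph{Part (c).} If $\tau=v$, then (R3) gives $w=v$. Conditions (R1) and (R2) then give $\nu=F_W$. \qed

\subsubsection{Intuition on Theorem \ref{thm.unit}}

The worst case in part (a) tells each buyer something about her rank in the population and nothing about the state. Information about the state gives the buyers no lasting advantage, because the designer learns it from their choices.

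When $\kappa=1$, this can be seen with Du's exponential price schedule and a one-line learning rule. Fix $q\in(0,1)$. Buyers move in the order $1,\dots,N$ and observe earlier purchases. Buyer $i$ may buy any share $z\in[0,1]$ at the price
\[
\frac{p_i\,q\,(q^{-z}-1)}{\log(1/q)},
\]
so the marginal price rises from $qp_i$ to $p_i$. Let $x_i=1$ if she buys the whole unit, and $x_i=0$ otherwise. Start at $p_1=0$, and let $p_{i+1}$ be the point of $[0,1]$ nearest to $p_i+(x_i-q)/\sqrt N$. This is the gradient method of Zinkevich (2003).

\begin{proposition}\label{prop.exp}
Under any information structure, if each buyer chooses optimally given her signal and the earlier purchases, the expected revenue per buyer is at least
\[
\frac{\int_q^1\bar P(u)\,du-N^{-1/2}}{\log(1/q)}.
\]
\end{proposition}

\begin{proof}
Let $w_i$ be buyer $i$'s expected value when she moves. Her payment times $\log(1/q)$ is $0$ if $w_i\le qp_i$, is $w_i-qp_i$ if $qp_i<w_i<p_i$, and is $(1-q)p_i$ if $w_i\ge p_i$. In each case it is at least $(1-x_i)w_i+(x_i-q)p_i$. Also $\E[(1-x_i)w_i]=\E[(1-x_i)v_i]$.

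For any $p\in[0,1]$,
\[
(p_{i+1}-p)^2\le(p_i-p)^2-\frac{2(x_i-q)(p-p_i)}{\sqrt N}+\frac1N .
\]
Summing gives $\sum_i(x_i-q)p_i\ge\sum_i(x_i-q)p-\sqrt N$ on every sample path. Take $p=P_F(q)$. Then $(1-x_i)v_i+(x_i-q)p\ge\min\{v_i,p\}-qp$, and the right side has expectation $\int_q^1P_F(u)\,du$ given $F$.
\end{proof}

Choosing $q$ well brings this bound arbitrarily close to \eqref{eq.formula} for large $N$. If the supremum in \eqref{eq.formula} is attained, the shortfall is $O(N^{-1/2})$.

\subsection{Proof of Theorem \ref{thm.agg}}

Fix $Q\in\Q(\pi)$, and write $g$ for $g(F)$ and $\bar h$ for $\bar h(F)$. Let $\hat g=\E[g\mid\nu,\tau,w]$, so that $w=h(\tau)+\hat g$ by (R3). All covariances below are conditional on $\nu$ and summed over the $d$ coordinates.

By (R2), $\E[w\mid F,\nu]$ depends only on $\nu$, so $\Cov(w,g)=0$. By (R1), $\Cov(h(\tau),g)=\Cov(\bar h,g)$. Hence
\[
0=\Cov(\bar h,g)+\Cov(\hat g,g)=\Cov(\bar h,g)+\Cov(\hat g,\hat g)\ge\Cov(\bar h,g).
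\]
If $F'$ is an independent copy of $F$ given $\nu$, then
\[
2\Cov(\bar h,g)=\E\big[(g(F)-g(F'))\cdot(\bar h(F)-\bar h(F'))\mid\nu\big].
\]
By hypothesis, this is positive unless $g$ is almost surely constant given $\nu$. So $\hat g=g$, which gives $w=v$ and $\nu=F_W$.

Thus $\Q(\pi)$ has a single element, and $V(\pi)=\E[\Val(F_W)]$. By Proposition \ref{prop.lower}, $Q_N$ converges to this element, so $\E_{Q_N}|w-v|\to0$. The claim about reports follows from Lemma \ref{lem.truth}, since the first batch is a vanishing fraction of the buyers. \qed

\section{Generalization}

So far the supply has grown with the market. The error bounds in Proposition \ref{prop.lower} are explicit in $\rho$, which lets us also treat the auction of a single object.

Consider revenue maximization with unit demand and $\kappa=1/N$. Measure the guarantee by total revenue. Let $\M_N^1$ be the batch mechanism for the capacity $\kappa_N=1/\log N$, with all allocations and payments divided by $\kappa_NN$. It allocates at most one unit. Define
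\[
V^1(\pi)=\inf_{Q\in\Q(\pi)}\E_Q[\max\supp\nu].
\]

\begin{theorem}\label{thm.single}
For every prior $\pi$, no mechanism for a single object guarantees revenue above $V^1(\pi)$, and the revenue guarantee of $\M_N^1$ converges to $V^1(\pi)$. With no baseline signal, $V^1(\pi)=\E[v]$. If buyers know their tastes or their values, $V^1(\pi)$ is the full surplus $\lim_N\E[\max_{i\le N}v_i]$.
\end{theorem}

\begin{proof}
We show the capacity as a superscript on $\Val$. Since $t(w)\le wz(w)$, we have $N\Val^{1/N}(\nu)\le\max\supp\nu$. Proposition \ref{prop.upper} then gives the upper bound.

Scaling does not change the equilibria. By Proposition \ref{prop.lower} with $\rho=\kappa_N$, the revenue of $\M_N^1$ is at least
\[
\E_{Q_N}\big[\Val_{\log N}^{\kappa_N}(\nu)/\kappa_N\big]-CN^{-1/6}(\log N)^4,
\]
and every limit point $Q$ of $(Q_N)$ lies in $\Q(\pi)$. Fix $\kappa\in(0,1)$. Once $\kappa_N\le\kappa$, multiplying a rule by $\kappa_N/\kappa$ shows that $\Val_\Lambda^{\kappa_N}/\kappa_N\ge\Val_\Lambda^\kappa/\kappa$. As in the proof of Theorem \ref{thm.main}, the lower limit of revenue along a subsequence with $Q_N\to Q$ is therefore at least
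\[
\E_Q[\Val^\kappa(\nu)]/\kappa\ge\E_Q[P_\nu(\kappa)].
\]
As $\kappa\downarrow0$, the right side increases to $\E_Q[\max\supp\nu]\ge V^1(\pi)$.

For every $Q\in\Q(\pi)$ we have $\E_Q[\max\supp\nu]\ge\E_Q[w]=\E[v]$. With no baseline signal, the constant $w=\E[v]$ attains this bound.

If buyers know their tastes, then $\E_Q[P_\nu]=\bar P$ by \eqref{eq.taste}. The same holds if they know their values, because then $\nu=F_W$. In both cases,
\[
\E_Q[\max\supp\nu]=\lim_{u\downarrow0}\bar P(u)=\E[\max\supp F_W]=\lim_N\E\big[\max_{i\le N}v_i\big].\qedhere
\]
\end{proof}

For a pure common value, Theorem \ref{thm.single} recovers Du's full surplus theorem. When values have both common and private components, it shows that the baseline matters. If buyers may be ignorant of their tastes, the designer can guarantee only the mean value. If they know their tastes, she can guarantee the entire surplus in the limit, whatever they know about the common component or about one another.

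\section{Conclusion}

In a large market, informationally robust design reduces to classical screening against the worst demand that is consistent with rational expectations. This holds for multidimensional interdependent values and for every conditionally i.i.d.\ lower bound on information, and one detail-free sequence of mechanisms attains the optimum. The results are asymptotic, and Theorem \ref{thm.main} gives no rate of convergence. They rely on quasi-linear utility, private goods and an exchangeable population. We leave open the optimal mechanism for a fixed, small number of buyers who have baseline information.

\appendix
\section*{Appendix: Proof of Lemma \ref{lem.lsc}}

Fix $\nu$. We first show that every rule $f=(z,t)$ can be approximated in $L^1(\nu)$ by rules with Lipschitz allocations. Care is needed because $\nu$ may have atoms at types who are indifferent between different allocations.

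Fix $\delta\in(0,1)$, and let $\tilde f=(\tilde z,\tilde t)=(1-\delta)f+\delta f^0$. This is a rule. Its indirect utility $\tilde U(w)=w\cdot\tilde z(w)-\tilde t(w)$ satisfies
\begin{equation}\label{eq.strict}
w\cdot\tilde z(y)-\tilde t(y)\le\tilde U(w)-\frac{\delta}{2d}|w-y|^2 .
\end{equation}
Apply Lusin's theorem to $\nu$ plus a unit mass at $0$. This gives a compact set $K\ni0$ with $\nu(K)\ge1-\delta$ on which $\tilde f$ is continuous. Let $y_1,y_2,\dots$ be a dense sequence in $K$, with repetitions allowed. Put $u_j(w)=w\cdot\tilde z(y_j)-\tilde t(y_j)$, and define
\[
U_J(w)=\frac1J\log\sum_{j=1}^Je^{Ju_j(w)},\qquad z_J=\nabla U_J,\qquad t_J(w)=w\cdot z_J(w)-U_J(w)+U_J(0).
\]
The function $U_J$ is smooth and convex. The allocation $z_J(w)$ is an average of the vectors $\tilde z(y_j)$, with weights proportional to $e^{Ju_j(w)}$. So $(z_J,t_J)$ is a rule with a Lipschitz allocation.

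Let $w\in K$. By \eqref{eq.strict}, density and continuity, $\max_{j\le J}u_j(w)\to\tilde U(w)$. Hence $U_J(w)\to\tilde U(w)$, and in particular $U_J(0)\to0$. By \eqref{eq.strict} again, for any $\epsilon>0$ the total weight on indices with $|y_j-w|\ge\epsilon$ is at most
\[
J\exp\Big(-J\Big(\frac{\delta\epsilon^2}{2d}-o(1)\Big)\Big)\to0 .
\]
Continuity on $K$ gives $z_J(w)\to\tilde z(w)$, and then $t_J(w)\to\tilde t(w)$. By bounded convergence,
\[
\limsup_J\int\big(\|z_J-z\|_1+|t_J-t|\big)\,d\nu\le6\delta .
\]
Since $\delta$ is arbitrary, this proves the approximation claim.

Now let $\epsilon\in(0,1)$. Take a feasible rule within $\epsilon$ of attaining $\Val(\nu)$, multiply it by $1-\epsilon$, and approximate it as above. We obtain a rule $f'=(z',t')$ with a Lipschitz allocation such that
\[
\int\phi_{f'}\,d\nu>\Val(\nu)-3\epsilon,\qquad\int(Az')_l\,d\nu<\kappa_l\ \text{ for every }l .
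\]
Both integrands are continuous. If $\nu_k\to\nu$ and $\Lambda_k\to\infty$, then for large $k$ the rule $f'$ is feasible in the problem defining $\Val_{\Lambda_k}(\nu_k)$, and its payoff converges to $\int\phi_{f'}\,d\nu$. So $\liminf_k\Val_{\Lambda_k}(\nu_k)\ge\Val(\nu)-3\epsilon$. Since $\epsilon$ is arbitrary and $\Val\ge\Val_{\Lambda_k}$, both claims follow. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip4pt

Aaronson, S. (2005): ``The Complexity of Agreement,'' \emph{Proceedings of STOC}, 634--643.

Baliga, S. and R. Vohra (2003): ``Market Research and Market Design,'' \emph{Advances in Theoretical Economics}, 3.

Bergemann, D., B. Brooks, and S. Morris (2016): ``Informationally Robust Optimal Auction Design,'' Cowles Foundation Discussion Paper 2065.

Bergemann, D. and S. Morris (2016): ``Bayes Correlated Equilibrium and the Comparison of Information Structures in Games,'' \emph{Theoretical Economics}, 11, 487--522.

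Brooks, B. and S. Du (2021): ``Optimal Auction Design with Common Values: An Informationally Robust Approach,'' \emph{Econometrica}, 89, 1313--1360.

Brooks, B. and S. Du (2024): ``On the Structure of Informationally Robust Optimal Mechanisms,'' \emph{Econometrica}, 92, 1391--1438.

Brooks, B., S. Du, and L. Zhang (2025): ``An Informationally-Robust Market Model of Perfect Competition,'' Working paper.

Bulow, J. and J. Roberts (1989): ``The Simple Economics of Optimal Auctions,'' \emph{Journal of Political Economy}, 97, 1060--1090.

Chung, K.-S. and J. C. Ely (2007): ``Foundations of Dominant-Strategy Mechanisms,'' \emph{Review of Economic Studies}, 74, 447--476.

Cr\'emer, J. and R. P. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56, 1247--1257.

Deb, R. and A.-K. Roesler (2024): ``Multi-Dimensional Screening: Buyer-Optimal Learning and Informational Robustness,'' \emph{Review of Economic Studies}, 91, 2744--2770.

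Du, S. (2018): ``Robust Mechanisms Under Common Valuation,'' \emph{Econometrica}, 86, 1569--1588. Working paper version: arXiv:1603.06165.

Hashimoto, T. (2018): ``The Generalized Random Priority Mechanism with Budgets,'' \emph{Journal of Economic Theory}, 177, 708--733.

Kojima, F. and T. Yamashita (2017): ``Double Auction with Interdependent Values: Incentives and Efficiency,'' \emph{Theoretical Economics}, 12, 1393--1438.

Kuratowski, K. and C. Ryll-Nardzewski (1965): ``A General Theorem on Selectors,'' \emph{Bulletin de l'Acad\'emie Polonaise des Sciences}, 13, 397--403.

Matsushima, H. (2008): ``Detail-Free Mechanism Design in Twice Iterative Dominance: Large Economies,'' \emph{Journal of Economic Theory}, 141, 134--151.

Milgrom, P. R. and R. J. Weber (1985): ``Distributional Strategies for Games with Incomplete Information,'' \emph{Mathematics of Operations Research}, 10, 619--632.

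Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

Pesendorfer, W. and J. M. Swinkels (2000): ``Efficiency and Information Aggregation in Auctions,'' \emph{American Economic Review}, 90, 499--525.

Radner, R. (1979): ``Rational Expectations Equilibrium: Generic Existence and the Information Revealed by Prices,'' \emph{Econometrica}, 47, 655--678.

Reny, P. J. and M. Perry (2006): ``Toward a Strategic Foundation for Rational Expectations Equilibrium,'' \emph{Econometrica}, 74, 1231--1269.

Roesler, A.-K. and B. Szentes (2017): ``Buyer-Optimal Learning and Monopoly Pricing,'' \emph{American Economic Review}, 107, 2072--2080.

Segal, I. (2003): ``Optimal Pricing Mechanisms with Unknown Demand,'' \emph{American Economic Review}, 93, 509--529.

Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.

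Wilson, R. (1987): ``Game-Theoretic Analyses of Trading Processes,'' in \emph{Advances in Economic Theory: Fifth World Congress}, ed.\ by T. Bewley, Cambridge University Press, 33--70.

Yamashita, T. (2018): ``Revenue Guarantees in Auctions with a (Correlated) Common Prior and Additional Information,'' TSE Working Paper 18-937.

Zinkevich, M. (2003): ``Online Convex Programming and Generalized Infinitesimal Gradient Ascent,'' \emph{Proceedings of ICML}, 928--936.

\endgroup
\end{document}
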